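\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\Nacc}{N_{\rm acc}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Assisted inflation with a fixed potential in the DGP braneworld model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the number of scalar fields affects inflation on a flat DGP brane when the potential of each field is held fixed. No slow-roll approximation is made. For identical fields rolling together down any monotonic potential, adding fields always lowers the deceleration parameter at a given density per field if and only if $\ln H$ is concave in $\ln\rho$. This condition holds in the normal branch and fails in the self-accelerating one. For any runaway sum of positive exponentials, with arbitrary couplings and initial data, we show that inflation in the normal branch ends, and we bound the total number of accelerated e-folds in closed form. The bound is attained to within $3.5$ e-folds whenever the effective slope obeys $\lambda^2\le3/4$, whatever the number of fields, the crossover scale and the initial energy. In the self-accelerating branch we find the late-time law obeyed by all solutions, according to which $q+1$ grows in proportion to the number of fields.
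\end{abstract}

\section{Introduction}

In the braneworld model of Dvali, Gabadadze and Porrati (DGP) \cite{DGP}, matter lives on a brane in a flat five-dimensional bulk, and an induced curvature term keeps gravity four-dimensional below a crossover length $r_c$. Its cosmologies fall into two families \cite{Deffayet}: the self-accelerating or $(+)$ branch, and the normal or $(-)$ branch. Both agree with general relativity (GR) at high energy. At low energy the Hubble factor tends to a constant in the first and becomes linear in the density in the second.

It is natural to ask what this does to assisted inflation \cite{LMS}, in which many fields with steep potentials accelerate the universe through their common Hubble friction. In GR, uncoupled exponential potentials with slopes $\lambda_i$ act like a single one with $\lambda^{-2}=\sum_i\lambda_i^{-2}$, and the attractor inflates forever if $\lambda^2<2$. Couplings and stability were studied in \cite{assisted,CL}, and general solutions in special cases in \cite{Christo}. For arbitrary sums of exponentials, Shiu, Tonioni and Tran \cite{STT1,STT2} proved late-time bounds and convergence criteria in GR, in which $\lambda$ becomes the distance from the origin to the convex hull of the exponents. They named the duration of transient acceleration as a problem for further work \cite{STT1}.

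On the DGP brane the question was taken up by Lazkoz \cite{Lazkoz}, using the form-invariance transformations of \cite{Chimento} (see \cite{Pailas} for their later classification in GR). She modelled the addition of fields by the map $\rho\to n^2\rho$. For a fluid with constant barotropic index, she found that the map increases the acceleration at all times in the $(-)$ branch, and only at early times in the $(+)$ branch. However, this map changes the potential of the fields as well as their number. Work with a fixed potential has, to our knowledge, dealt with a single field. Cai and Zhang \cite{CZ} observed in the slow-roll approximation that an exponential potential stops inflating in the $(-)$ branch, and computed the slow-roll number of e-folds. Critical points and phase portraits were studied in \cite{Quiros,phase}.

Here we treat the multi-field problem with a fixed potential. After setting up the equations in Section 2, we extend the comparison of \cite{Lazkoz} in Section 3, first to every equation of state and then to actual fields with an arbitrary monotonic potential. Section 4 contains the main result. Let $\Nacc$ be the total number of e-folds spent in acceleration, over all epochs, by a solution in the $(-)$ branch with initial Hubble factor $H_0$. With $h_0=r_cH_0$ and $\ln_+=\max(\ln,0)$, define
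\begin{equation}\label{Nstar}
N_*=\frac1{\lambda^2}\left[2\ln(1+h_0)-\frac{h_0}{1+h_0}\right]+\frac13\ln_+\frac{6h_0}{\lambda^2(1+h_0)} .
\end{equation}
We prove that $\Nacc\le N_*+3/2$ for all initial data, for a class of potentials that includes every runaway sum of positive exponentials. We also prove lower bounds, which show that both terms of (\ref{Nstar}) are sharp. The first term is a slow-roll integral of the kind used in \cite{CZ}. What is new is that it controls every exact multi-field solution, together with the logarithmic term and the uniform remainder. Section 5 gives the late-time behaviour of all solutions in the $(+)$ branch, Section 6 works out examples, and Section 7 collects our conclusions.

\section{Basic equations and general properties}

We use units with $8\pi G=1$ and consider an expanding, spatially flat brane without tension, bulk cosmological constant or dark radiation. It carries $m$ canonical fields $\phi\in\mathbb R^m$ with a $C^2$ potential $V>0$ and density $\rho=\frac12|\dot\phi|^2+V$. The equations are \cite{Deffayet}
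\begin{equation}\label{field}
H=F(\rho)\equiv\sqrt{\frac\rho3+\frac1{4r_c^2}}\pm\frac1{2r_c},\qquad \ddot\phi+3H\dot\phi+\nabla V=0 .
\end{equation}
Upper signs always refer to the $(+)$ branch. The departure from GR is measured by
\begin{equation}\label{Omega}
\Omega\equiv\frac{\rho}{3H^2}=1\mp\frac1{r_cH},\qquad
\sigma\equiv\frac{d\ln H^2}{d\ln\rho}-1=\frac{\Omega-1}{\Omega+1}.
\end{equation}
Thus $0<\sigma<1$ in the $(-)$ branch and $-1<\sigma<0$ in the $(+)$ branch, whereas $\sigma=0$ in GR.

As in \cite{Quiros}, we normalize the velocity with the density, and put
\[
x=\frac{\dot\phi}{\sqrt{2\rho}},\qquad X=|x|^2<1,\qquad \alpha=-\nabla\ln V .
\]
A subscript $0$ denotes a value at the initial time $t=0$, and a prime denotes $d/dN$, where $N=\ln(a/a_0)$. Using $V=(1-X)\rho$ in (\ref{field}), we obtain
\begin{gather}
(\ln\rho)'=-6X,\qquad(\ln\Omega)'=6\sigma X,\qquad\phi'=\sqrt{6\Omega}\,x,\label{sys}\\
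x'=3(1-X)\left(\sqrt{\Omega/6}\;\alpha-x\right),\label{xeq}
\end{gather}
and the deceleration parameter $q=-\ddot a/(aH^2)$ is given by
\begin{equation}\label{q}
q+1=3(1+\sigma)X .
\end{equation}
Equations (\ref{sys})--(\ref{q}) hold for any Friedmann law $H=F(\rho)$. Since $\rho$ does not increase, $\dot\phi$ is bounded and solutions of (\ref{field}) exist for all $t\ge0$. Since $d(H^{-1})/dt=q+1<6$, we have $N\to\infty$.

We say that $V$ has \emph{slope} $\lambda>0$ if, for some unit vector $e$,
\begin{equation}\label{class}
V=e^{-\lambda\,e\cdot\phi}\,U(\phi),\qquad e\cdot\nabla U\le0,\qquad U_*\equiv\inf U>0 .
\end{equation}
In particular $e\cdot\alpha\ge\lambda$. We call $V$ \emph{regular} if the first and second derivatives of $\ln V$ are bounded. Every runaway sum of positive exponentials has both properties, as we check in Section 6.

For a potential of slope $\lambda$, define
\begin{equation}\label{defs}
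\xi=e\cdot x,\qquad b=\lambda\sqrt{\Omega/6},\qquad
D=\ln\frac{\rho\,e^{\lambda\,e\cdot\phi}}{U_*}=\ln\frac U{U_*}-\ln(1-X).
\end{equation}
Then $\xi^2\le X\le D$, and (\ref{sys})--(\ref{xeq}) give
\begin{equation}\label{key}
b'=3\sigma Xb,\qquad\xi'\ge3(1-X)(b-\xi),\qquad D'=6(b\xi-X).
\end{equation}
The inequality for $\xi'$ is the brane version of the one on which the GR bounds of \cite{STT1} rest.

Two consequences will be used in both branches. First, $\rho\to0$. Otherwise $\int_0^\infty X\,dN$ would be finite and $b$ would stay above some $b_{\min}>0$. The Cauchy--Schwarz inequality would then give
\[
\xi(N)-\xi_0\ge3b_{\min}\Big(N-\int_0^N X\Big)-3\Big(N\int_0^N X\Big)^{1/2}\to\infty,
\]
contradicting $|\xi|<1$.

Second, $D_0=0$ means that the fields start at rest at a minimum of $U$. By (\ref{class}), $U=U_*$ on the whole ray $\phi_0+se$, $s\ge0$, so $\alpha=\lambda e$ there. By uniqueness the solution runs along this ray, with
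\begin{equation}\label{valley}
x=\xi e,\qquad\xi'=3(1-\xi^2)(b-\xi),\qquad\xi_0=0 .
\end{equation}
We call it a \emph{valley solution}. In general, $D_0$ measures how far the initial data are from this situation.

\section{Form-invariance at fixed potential}

We begin with the transformation of \cite{Lazkoz}, $\bar\rho(t)=n^2\rho(t)$ with $n>1$, applied to any fluid with $\rho+p>0$. We have $q+1=-(1+\sigma)\dot\rho/(2H\rho)$, and $\dot\rho/\rho<0$ is unchanged by the transformation. In terms of $u=r_cH\mp1>0$,
\[
\frac{r_cH}{1+\sigma}=u+\frac1{2u}\pm\frac32 .
\]
This quantity changes by $(\bar u-u)\left(1-1/(2u\bar u)\right)$, and $\bar u>u$. Hence, for every equation of state,
\begin{equation}\label{threshold}
\bar q<q\quad\Longleftrightarrow\quad(r_cH\mp1)(r_c\bar H\mp1)>\frac12 .
\end{equation}
The condition always holds in the $(-)$ branch. In the $(+)$ branch it gives the exact location of the sign change displayed graphically in \cite{Lazkoz}.

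The transformed solution does not, however, describe $n^2$ copies of the original field. Already in GR, a power law $a\propto t^{s}$ is mapped to $t^{ns}$, while $n^2$ fields with the original exponential potential give $t^{n^2s}$ \cite{LMS}.

To keep the potential fixed, take $m$ copies of a field $\chi$ with potential $v(\chi)$ and equal initial data. Let $K=\dot\chi^2/2$ and $\varrho=K+v$ be the kinetic and total densities per field. Then
\begin{equation}\label{copies}
\ddot\chi+3F(m\varrho)\dot\chi+\frac{dv}{d\chi}=0,\qquad q+1=3\,[1+\sigma(m\varrho)]\,\frac K\varrho .
\end{equation}
These are the single-field equations with $F(\varrho)$ replaced by $F(m\varrho)$. On the DGP brane this is again a form-invariance, since it amounts to $G\to mG$ at fixed $r_c$. Solutions with different $m$ can now be compared at equal density per field, as in \cite{Lazkoz}.

Let $F$ be any positive $C^1$ function with $dF/d\rho>0$, and assume $v>0$, $dv/d\chi<0$ and $\dot\chi_0\ge0$. Since $d(a^3\dot\chi)/dt>0$, we have $\dot\chi>0$ for $t>0$. So $\varrho$ decreases strictly and can serve as the independent variable:
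\begin{equation}\label{rhoeq}
\frac{d\chi}{d\varrho}=-\frac1{3F(m\varrho)\sqrt{2(\varrho-v(\chi))}},\qquad\frac{dN}{d\varrho}=-\frac1{6K}.
\end{equation}
Let bars denote the solution with $\bar m>m$ fields and the same $(\chi_0,\dot\chi_0)$, and put $\delta(\varrho)=\bar\chi-\chi$. Wherever $\delta\ge0$ we have $v(\bar\chi)\le v(\chi)$ and $F(\bar m\varrho)>F(m\varrho)$, so $d\delta/d\varrho>0$. If $\delta(\varrho_1)\ge0$ at some $\varrho_1<\varrho_0$, then $\delta$ increases strictly on $[\varrho_1,\varrho_0)$, which contradicts $\delta(\varrho_0)=0$. Therefore $\bar\chi<\chi$. It follows that $\bar K<K$ and, by (\ref{rhoeq}), that $\bar N>N$.

If $\sigma$ is a nonincreasing function of the density, (\ref{copies}) now gives $\bar q<q$. Conversely, suppose that $\bar q<q$ always holds. Take $\dot\chi_0>0$ and let $\varrho\to\varrho_0$ in (\ref{copies}). This gives $\sigma(\bar m\varrho_0)\le\sigma(m\varrho_0)$. Since $\varrho_0$ is arbitrary and the ratios $\bar m/m$ are dense in $(1,\infty)$, the continuous function $\sigma$ is nonincreasing. We have proved the following.

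\begin{theorem}\label{thm1}
Consider identical fields with a positive $C^2$ potential obeying $dv/d\chi<0$, and common initial data with $\dot\chi_0\ge0$. At every density per field $\varrho<\varrho_0$ reached by both solutions, the one with more fields has less kinetic energy per field and has expanded more. It also has smaller $q$, for all such potentials, data, densities and numbers of fields, if and only if $\ln F$ is a concave function of $\ln\rho$.
\end{theorem}

By (\ref{Omega}), concavity holds in the $(-)$ branch, where $\sigma=1/(2r_cH+1)$, and fails in the $(+)$ branch, where $\sigma=-1/(2r_cH-1)$.

\section{Amount of inflation in the $(-)$ branch}

Theorem \ref{thm1} says that extra fields help in the $(-)$ branch. We now find out by how much, without assuming that the fields are identical or move together. Let $V$ have slope $\lambda$, and let $\Nacc$ be the measure of the set $\{N\ge0:q(N)<0\}$.

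The reference quantity is the slow-roll count
\begin{equation}\label{I}
I(N)=\int_0^N\frac X{b^2}\,dN=\frac1{\lambda^2}\int_\rho^{\rho_0}\frac{d\rho}{\rho\,\Omega}.
\end{equation}
We shall bound $N-I$ from both sides, using only (\ref{key}) and $0\le\sigma\le1$. We use without further comment that a locally Lipschitz function has zero derivative almost everywhere on each of its level sets.

\paragraph{Upper estimate.}
Suppose that $b<1$ on $[0,N]$. Let $w$ be the point of $[-1,1]$ nearest to $\xi/b$, and define the locally Lipschitz function
\[
W(\xi,b)=-\frac13\int_w^1\frac{1+\tau}{1-b^2\tau^2}\,d\tau,\qquad-\frac2{3b}\artanh b\le W\le0 .
\]
It vanishes for $\xi\ge b$. For $\xi<b$ it is $C^1$, with
\[
\frac{\partial W}{\partial\xi}=\frac{1+w}{3b(1-b^2w^2)}\ge0,\qquad b\,\frac{\partial W}{\partial b}=-\frac{B(w)}3,
\]
where
\[
B(w)=\frac{w(1+w)}{1-b^2w^2}+\int_w^1\frac{2b^2\tau^2(1+\tau)}{(1-b^2\tau^2)^2}\,d\tau,\qquad\frac{dB}{dw}=\frac{1+2w}{1-b^2w^2}.
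\]
The function $B$ first decreases and then increases, and $B(1)-B(-1)=(2/b)\artanh b>0$. So $B\le B(1)=2/(1-b^2)$, and therefore $b'\,\partial W/\partial b\ge-2\sigma X/(1-b^2)$ for $\xi<b$.

We claim that, almost everywhere,
\begin{equation}\label{pointwise}
\frac X{b^2}+\frac{2\sigma X}{1-b^2}+W'\ge1 .
\end{equation}
If $|\xi|\ge b$, then $X\ge b^2$. Moreover either $W=0$ or $\partial W/\partial\xi=0$, so the last two terms on the left have a nonnegative sum. If $|\xi|<b$, then by (\ref{key}) the left side is at least
\[
\frac X{b^2}+(1-w^2)\,\frac{1-X}{1-\xi^2}.
\]
This expression is affine in $X\in[\xi^2,1]$. It equals $1$ at $X=\xi^2$ and $b^{-2}>1$ at $X=1$, which proves the claim.

The second term in (\ref{pointwise}) is the derivative of $\frac13\ln[b^2/(1-b^2)]$. Integration gives
\begin{equation}\label{upper}
N\le I+\frac13\ln\frac{b^2(1-b_0^2)}{b_0^2(1-b^2)}+\frac2{3b_0}\artanh b_0 .
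\end{equation}
Comparison of power series shows that $\frac13\ln(1-b_0^2)+\frac2{3b_0}\artanh b_0\le\frac23$, so that
\begin{equation}\label{upper2}
N\le I+\frac13\ln\frac{b^2}{b_0^2(1-b^2)}+\frac23 .
\end{equation}

\paragraph{Lower estimate.}
The first and last equations in (\ref{key}) give the identity
\begin{equation}\label{identity}
1=\frac X{b^2}+\left(\frac D{3b^2}\right)'+R,\qquad R=\frac{2\sigma XD+|x-be|^2}{b^2}.
\end{equation}
Since $D\ge X$ and $|x-be|\ge\big||x|-b\big|$,
\[
R-2\sigma X\ge\frac{2\sigma X(X-b^2)+(|x|-b)^2}{b^2}.
\]
If $|x|\ge b$, the right side is at least $(|x|/b-1)^2$. If $|x|<b$, we use
\[
2\sigma X(b^2-X)\le4\sigma Xb\,(b-|x|)\le(b-|x|)^2+4\sigma^2X^2b^2
\]
to see that it is at least $-4\sigma^2X^2\ge-4\sigma Xb^2$. Now $2\sigma X=\frac13(\ln b^2)'$ and $4\sigma Xb^2=\frac23(b^2)'\ge0$. Integrating (\ref{identity}) and using $D\ge0$ at the final time, we obtain
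\begin{equation}\label{lower}
N-P\ge I+\frac13\ln\frac{b^2}{b_0^2}-\frac23b^2-\frac{D_0}{3b_0^2},\qquad
P\equiv\int_0^N\Big(\frac{|x|}b-1\Big)_+^2dN ,
\end{equation}
where $(\cdot)_+$ is the positive part. The term $P$ will account for the time spent without acceleration.

\paragraph{The steep stage.}
Suppose that $b\ge b_1>1/\sqrt3$ for all $N\ge N_1$. Let $\hat\xi$ be the point of $[-1/\sqrt3,1/\sqrt3]$ nearest to $\xi$, and set $S=-\frac12\ln(b_1-\hat\xi)$. By (\ref{key}), $S'\ge\frac32(1-X)$ where $|\xi|<1/\sqrt3$, and $S'=0$ almost everywhere else. So $S$ never decreases. By (\ref{q}), acceleration requires $X<1/3$, and then $S'>1$. The number of accelerated e-folds after $N_1$ is therefore at most the range of $S$, which is
\begin{equation}\label{steep}
\frac12\ln\frac{\sqrt3\,b_1+1}{\sqrt3\,b_1-1}.
\end{equation}

\medskip
We now specialize to the $(-)$ branch. In terms of $\zeta=1/\Omega=r_cH/(1+r_cH)$,
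\begin{equation}\label{zeta}
b^2=\frac{\lambda^2}{6\zeta},\qquad\sigma=\frac{1-\zeta}{1+\zeta},\qquad q<0\ \Longleftrightarrow\ X<\frac{1+\zeta}6 .
\end{equation}
Because $\rho\to0$, $\zeta$ decreases to $0$ and $b$ increases to infinity. From $\zeta'=-6\sigma X\zeta$ we find
\begin{equation}\label{Psi}
I=\frac{\Psi(\zeta_0)-\Psi(\zeta)}{\lambda^2},\qquad
\Psi(\zeta)=-2\ln(1-\zeta)-\zeta=\zeta+\zeta^2+\sum_{k\ge3}\frac{2\zeta^k}k .
\end{equation}
The quantity (\ref{Nstar}) is thus $N_*=\Psi(\zeta_0)/\lambda^2+\frac13\ln_+b_0^{-2}$. The series shows that $\Psi\ge\zeta$, and that both $\Psi/\zeta$ and $\Psi/(\zeta+\zeta^2)$ are increasing. We shall need the value $\Psi(1/2)=2\ln2-\frac12<0.887$.

\paragraph{Upper bound for all data.}
For $b_1^2=1/2$, expression (\ref{steep}) equals $\ln(\sqrt2+\sqrt3)<1.147$. If $b_0^2\ge1/2$, this bounds $\Nacc$. Otherwise let $N_1$ be the first time at which $b^2=1/2$. There $\Psi/\lambda^2\ge\zeta/\lambda^2=1/3$, so (\ref{upper2}) gives $N_1\le N_*+1/3$. In both cases $\Nacc\le N_*+3/2$.

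\paragraph{Lower bound for all data.}
Let $\lambda^2\le1/8$ and $b_0^2<1/24$, and stop at the first time $N_1$ at which $b^2=1/24$. Until then, $q\ge0$ implies $X>1/6$ and hence $|x|>2b$. The unaccelerated e-folds in $[0,N_1]$ are thus at most $P(N_1)$. At $N_1$ we have $\zeta=4\lambda^2\le1/2$, so $\Psi/\lambda^2\le8\Psi(1/2)<7.1$. Then (\ref{lower}) gives
\[
\Nacc\ge N_*-\frac{D_0}{3b_0^2}-\Big(7.1+\frac13\ln24+\frac1{36}\Big),
\]
and the bracket is less than $9$. If instead $b_0^2\ge1/24$, then $\zeta_0\le4\lambda^2$ and $N_*<7.1+\frac13\ln24<9$. So $\Nacc\ge N_*-D_0/(3b_0^2)-9$ in either case.

\paragraph{Valley solutions.}
For (\ref{valley}) we have $0<\xi<b$ at all $N>0$, because at a first contact we would have $\xi'=0<b'$. Hence $\xi$ and $\sigma$ both increase, and so does $q$. There is a single accelerated epoch. By (\ref{zeta}), it lasts at least until $\zeta$ falls to the positive root $\zeta_1$ of $\zeta_1+\zeta_1^2=\lambda^2$.

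Let $\lambda^2\le3/4$. Then $\zeta_1\le1/2$, the corresponding $b_1^2=(1+\zeta_1)/6$ lies in $(1/6,1/4]$, and $\Psi(\zeta_1)/\lambda^2\le\frac43\Psi(1/2)<1.19$. If $\zeta_0>\zeta_1$, inequality (\ref{lower}) with $D_0=0$ gives
\[
\Nacc\ge N_*-\Big(1.19+\frac13\ln6+\frac16\Big)>N_*-2 .
\]
If $\zeta_0\le\zeta_1$, then $N_*<1.19+\frac13\ln6<2$, and the same bound holds trivially.

\paragraph{The threshold $\lambda^2=2$.}
If $\lambda^2>2$, we may use (\ref{steep}) from the start, with $b_1=\lambda/\sqrt6$. If $\lambda^2<2$, fix $\zeta_1\in(0,1)$, depending only on $\lambda$, with $\zeta_1+\zeta_1^2>\lambda^2$. Suppose $\zeta_0>\zeta_1$, and let $N_1$ be the first time at which $\zeta=\zeta_1$. On $[0,N_1]$ we have $b^2<1/3$, so subtracting (\ref{lower}) from (\ref{upper2}) gives $P(N_1)\le2+2D_0/\lambda^2$. On the same interval, $q\ge0$ implies
\[
\Big(\frac{|x|}b-1\Big)_+^2\ge c\equiv\Big(\frac{\sqrt{\zeta_1+\zeta_1^2}}\lambda-1\Big)^2>0 .
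\]
So $\Nacc\ge N_1-P(N_1)/c$, and $N_1$ is bounded below by (\ref{lower}). Together with $\Nacc\le N_*+3/2$, this shows that $\Nacc$ differs from $2\lambda^{-2}\ln(1+h_0)$ by at most $C(\lambda)(1+D_0)$. The same holds if $\zeta_0\le\zeta_1$, because both quantities are then bounded in terms of $\lambda$.

\paragraph{The final state.}
Let $V$ be regular. Once $b\ge2$, (\ref{key}) gives $\xi'\ge\frac32b(1-X)$. Since $\xi$ is bounded, $\int^\infty b(1-X)\,dN<\infty$. By (\ref{xeq}), $|x'|\le3(1-X)(1+b|\alpha|/\lambda)$ is integrable, so $x$ converges. Since $1-X$ is integrable, $X\to1$. Also $\sigma\to1$, and hence $q\to5$. Finally, $(\ln\rho a^6)'=6(1-X)$ is integrable and $H\sim r_c\rho/3$. So $d(a^6)/dt=6Ha^6$ tends to a positive constant.

\medskip
We collect these results.

\begin{theorem}\label{thm2}
In the $(-)$ branch, let $V$ be a potential of slope $\lambda$ for any number of fields, and let $N_*$ be given by (\ref{Nstar}).
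\begin{enumerate}
\item[(i)] Every solution obeys $\Nacc\le N_*+3/2$.
\item[(ii)] If $\lambda^2\le1/8$, every solution obeys
\[
\Nacc\ge N_*-\frac{2D_0}{\lambda^2}\,\frac{h_0}{1+h_0}-9 .
\]
\item[(iii)] If $\lambda^2\le3/4$, every valley solution has a single accelerated epoch, and
\[
N_*-2\le\Nacc\le N_*+3/2 .
\]
\item[(iv)] If $\lambda^2<2$, there is a constant $C(\lambda)$ such that every solution obeys
\[
\left|\Nacc-2\lambda^{-2}\ln(1+h_0)\right|\le C(\lambda)(1+D_0).
\]
If $\lambda^2>2$, every solution obeys $\Nacc\le\frac12\ln\left[(\lambda+\sqrt2)/(\lambda-\sqrt2)\right]$.
\item[(v)] If $V$ is regular, every solution has $q\to5$, and $a/t^{1/6}$ tends to a positive constant.
\end{enumerate}
\end{theorem}

By (iii), neither term of $N_*$ can be improved. The GR threshold $\lambda^2=2$ survives with a different meaning. Below it, inflation is no longer eternal, but its duration grows logarithmically with $r_cH_0$. The exponent $1/6$ in (v) is the one familiar from kination when $H\propto\rho$ \cite{Dimopoulos}.

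\section{Late-time inflation in the $(+)$ branch}

In the $(+)$ branch, $\rho\to0$ implies $H\to1/r_c$, $\Omega\to0$ and $\sigma\to-1$. The number of fields can therefore show up only in the way de Sitter space is approached. We compute this for a regular potential of slope $\lambda$.

First, $X\to0$. Indeed, for any $\delta\in(0,1)$ we eventually have $\sqrt{\Omega/6}\,|\alpha|\le\delta/2$. From then on, (\ref{xeq}) gives $X'\le-3\delta^2(1-X)$ whenever $|x|\ge\delta$. So $|x|$ falls below $\delta$ and stays there.

Next put $y=\phi'/\Omega$, so that $X=\Omega|y|^2/6$. From (\ref{sys}) and (\ref{xeq}),
\begin{equation}\label{yeq}
y'=3(1-X)\alpha-3(1-X+\sigma X)\,y,\qquad(1/\Omega)'=-\sigma|y|^2 .
\end{equation}
The damping coefficient tends to $3$ and $\alpha$ is bounded, so $y$ is bounded. Hence $X=O(\Omega)$ and, by regularity, $\alpha'=O(\Omega)$. The vector $z=(y-\alpha)/\Omega$ then obeys $z'=-(3+6\sigma X)z+O(1)$ and is bounded too. Thus
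\begin{equation}\label{track}
y=\alpha+O(\Omega).
\end{equation}
Since $|\alpha|\ge\lambda$, the second equation in (\ref{yeq}) shows that $N\Omega$ eventually stays between two positive constants.

It remains to find the limit of $\alpha$. From $e\cdot\alpha\ge\lambda$ we get $|\alpha|^2-\lambda\,e\cdot\alpha\ge|\alpha-\lambda e|^2$. With (\ref{track}), this gives
\[
D'=\Omega\left(\lambda\,e\cdot y-|y|^2\right)\le-\Omega\,|\alpha-\lambda e|^2+O(N^{-2}).
\]
As $D\ge0$, the integral $\int^\infty|\alpha-\lambda e|^2\,d\ln N$ converges. Its integrand is a Lipschitz function of $\ln N$, because $\alpha$ is bounded and $\alpha'=O(1/N)$. Therefore $\alpha\to\lambda e$, and (\ref{yeq}) gives $\Omega\sim1/(\lambda^2N)$. We insert this in
\[
r_cH=\frac1{1-\Omega},\qquad\rho=3H^2\Omega,\qquad q+1=\frac{\Omega^2|y|^2}{1+\Omega},
\]
and use $N\sim t/r_c$ to obtain (\ref{plus}) below.

For a valley solution there is also a statement valid at all times. Now $b$ is nonincreasing, so (\ref{valley}) gives $0\le\xi\le b_0<\lambda/\sqrt6$. Since $\sigma<0$, (\ref{q}) gives $q+1<\lambda^2/2$. In summary:

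\begin{theorem}\label{thm3}
In the $(+)$ branch, let $V$ be a regular potential of slope $\lambda$. As $t\to\infty$, every solution obeys
\begin{equation}\label{plus}
\rho\sim\frac3{\lambda^2r_ct},\qquad H-\frac1{r_c}\sim\frac1{\lambda^2t},\qquad q+1\sim\frac{r_c^2}{\lambda^2t^2}.
\end{equation}
In particular $a=e^{t/r_c}\,t^{1/\lambda^2+o(1)}$. If $\lambda^2\le2$, valley solutions accelerate at all times.
\end{theorem}

By (\ref{track}), the late motion is close to a gradient flow. The $1/t$ decay and the selection of the direction $e$ have known counterparts in gradient descent on sums of exponentials \cite{Soudry}.

\section{Explicit examples}

Consider a finite sum of exponentials with arbitrary couplings,
\begin{equation}\label{multi}
V=\sum_j\Lambda_j\,e^{-\alpha_j\cdot\phi},\qquad\Lambda_j>0 .
\end{equation}
Following \cite{STT2}, let $\lambda e=\sum_j\theta_j\alpha_j$ be the point of the convex hull of the $\alpha_j$ nearest to the origin, with $\theta_j\ge0$ and $\sum_j\theta_j=1$. The weighted inequality of arithmetic and geometric means gives
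\begin{equation}\label{AMGM}
V\ge e^{-\lambda\,e\cdot\phi}\prod_{\theta_j>0}(\Lambda_j/\theta_j)^{\theta_j}.
\end{equation}
If $\lambda>0$, the nearest-point property gives $e\cdot\alpha_j\ge\lambda$ for all $j$. So (\ref{class}) holds and $\inf V=0$; this is the runaway case. The potential is regular, since $\alpha$ and the Hessian of $\ln V$ are the mean and the covariance of the $\alpha_j$ with weights $\Lambda_je^{-\alpha_j\cdot\phi}/V$. Theorems \ref{thm2} and \ref{thm3} therefore apply.

If $\lambda=0$, then (\ref{AMGM}) gives $\inf V>0$ and so $\int_0^\infty X\,dN<\infty$. As $q\ge0$ requires $X>1/6$, we get $\Nacc=\infty$. Hence, in the $(-)$ branch, \emph{a solution with the potential (\ref{multi}) inflates for infinitely many e-folds if and only if $V$ has a positive lower bound.}

The original model of \cite{LMS} has $V=\sum_iV_i$, with $V_i=\Lambda_ie^{-\lambda_i\phi_i}$ and $\lambda_i>0$. In this case $\lambda^{-2}=\sum_i\lambda_i^{-2}$ and $\theta_i=\lambda^2/\lambda_i^2$. Equality in (\ref{AMGM}) is attained, and
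\[
D=-\ln(1-X)+\sum_i\theta_i\ln\frac{\theta_iV}{V_i}.
\]
The valley solutions are those that start at rest with $V_i=\theta_iV$.

For $m$ fields with a common slope $\mu$ we have $\lambda^2=\mu^2/m$. At fixed $H_0$, the largest possible number of accelerated e-folds in the $(-)$ branch is then
\begin{equation}\label{mlaw}
\frac m{\mu^2}\left[2\ln(1+h_0)-\frac{h_0}{1+h_0}\right]+\frac13\ln m+O(1)\qquad(m\to\infty).
\end{equation}
For instance, take $\mu=2$, $m=400$ and $h_0=1$. Then $N_*=100\,(2\ln2-\frac12)+\frac13\ln300\approx90.53$. No solution accelerates for more than $92.1$ e-folds, and the valley solution does so for at least $88.5$.

This finite duration is not seen by the map $\rho\to n^2\rho$. For a seed with $p=(\gamma-1)\rho$, the transformed solution has $\bar q+1\to3\gamma/n^2$, so it accelerates forever when $n^2>3\gamma$. There is no conflict, because the low-energy power laws of this branch correspond to inverse-square potentials and not to exponential ones \cite{CLLM}.

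In the $(+)$ branch, the same $m$ fields obey, by (\ref{plus}),
\[
q+1\sim m\,\frac{r_c^2}{\mu^2t^2}\sim m\,\frac{\mu^2r_c^4\varrho^2}9,\qquad\varrho=\rho/m .
\]
Adding fields thus raises $q$ at late times for all initial data, whether the comparison is made at equal time or at equal density per field.

Finally, the estimates (\ref{upper}) and (\ref{lower}) apply to any Friedmann law with $0\le\sigma\le1$. In GR, with $b=\lambda/\sqrt6<1$, the first becomes
\begin{equation}\label{GR}
N\le\frac1{\lambda^2}\ln\frac{\rho_0}\rho+\frac2{3b}\artanh b .
\end{equation}
This is a finite-time counterpart of the asymptotic bound of \cite{STT1,STT2}, independent of the initial data, and its constant is optimal. Indeed, for a single exponential and $x_0=-be$, the variable $\xi$ increases from $-b$ towards $b$. Inequality (\ref{pointwise}) is then an equality throughout, and $W$ runs from its minimum to $0$.

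\section{Conclusions}

We have studied assisted inflation on the DGP brane with the potential held fixed. The asymmetry between the branches found in \cite{Lazkoz} persists for actual fields with any monotonic potential. Its cause is that $\ln H$ is concave in $\ln\rho$ in one branch and convex in the other.

The duration of inflation behaves in the opposite way. In the $(-)$ branch, extra identical fields moving with the others always lower $q$, yet no runaway sum of positive exponentials can keep the universe accelerating. The greatest possible amount of inflation is $N_*$ up to a few e-folds, and all solutions end in kination. In the $(+)$ branch acceleration is eternal, but extra fields slow the approach to de Sitter space.

These results concern flat homogeneous solutions sourced by the fields alone. They do not address perturbations, and in particular the ghost of the $(+)$ branch \cite{Koyama}. The constants $3/2$, $2$ and $9$ in Theorem \ref{thm2} are not claimed to be optimal. We have treated $r_c$ as a free parameter. If it is of the order of the present Hubble radius, the exit takes place at far too low an energy to end primordial inflation, as noted in \cite{CZ}.

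\end{document}
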